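\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\VV}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf A short proof of the two-point Gaussian estimate for
continuous time random walks on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of X.~Chen turns bounds on the return probabilities of a
continuous time random walk at two vertices into a Gaussian bound on the
transition probability between them. We give a short proof, with better
constants. It uses a single exponential weight and an induction whose step
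is the Cauchy--Schwarz inequality.
\end{abstract}
\noindent{\bf 2020 MR subject classification:} 60J27, 35K08

\section{Introduction}
Consider a finite or infinite graph with vertex set $\VV$, connected and
locally finite. It carries vertex weights $\nu_x>0$ and edge weights
$\mu_{xy}=\mu_{yx}\ge0$, which are positive exactly when $x\sim y$. Let $X$
be the random walk generated by
$$
\LL h(x)=\frac1{\nu_x}\sum_{y\in\VV}\big(h(y)-h(x)\big)\mu_{xy},
$$
killed at its explosion time if that is finite, and let $\PP_x$ be its law
when $X_0=x$. Distances are measured in an adapted metric in the sense of
Davies \cite{Da,Da2}, that is, a metric $d_\nu$ on $\VV$ with
\begin{equation}\label{e:adapted}
\sum_y d_\nu(x,y)^2\mu_{xy}\le\nu_x\ \text{ for every }x,
\qquad d_\nu(x,y)\le1\ \text{ for }x\sim y.
\end{equation}

Throughout, we are given two vertices $x_1,x_2$ and two functions
$f_1,f_2:(0,\infty)\to(0,\infty)$ satisfying
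\begin{equation}\label{e:diag}
\PP_{x_i}(X_t=x_i)\le\frac1{f_i(t)},\qquad t>0,\quad i=1,2.
\end{equation}
Let $A\ge1$, $\gamma>1$ and $0\le T_1<T_2\le\infty$. Following
\cite{Gr,Ch}, a non-decreasing function $f:(0,\infty)\to(0,\infty)$ is
called \emph{$(A,\gamma)$-regular on $[T_1,T_2)$} if
\begin{equation}\label{e:regular}
\frac{f(\gamma s)}{f(s)}\le A\,\frac{f(\gamma t)}{f(t)}
\qquad\text{whenever $s>0$ and }T_1\le s<t<T_2/\gamma .
\end{equation}
The interval is omitted when it is $[0,\infty)$. We also fix $\delta\ge1$
and constants $\alpha,\beta$ with
\begin{equation}\label{e:constants}
0<\alpha\le\min\{(2\gamma)^{-1},\delta^{-1}\},\qquad
\beta=\Big\lceil\frac{\log2}{\log\gamma}\Big\rceil .
\end{equation}

\begin{thm}\label{t:main}
Suppose that $f_1,f_2$ are $(A,\gamma)$-regular and that
$f_i(t)\le Ae^{\delta t}$ for $t>0$ and $i=1,2$. Then for every $t>0$ with
$t\ge d_\nu(x_1,x_2)$,
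$$
\PP_{x_1}(X_t=x_2)\le
\frac{A^\beta(\nu_{x_2}/\nu_{x_1})^{1/2}}{\sqrt{f_1(\alpha t)f_2(\alpha t)}}
\exp\Big(-\frac{d_\nu(x_1,x_2)^2}{36\,t}\Big).
$$
\end{thm}

This is the main theorem of Chen \cite[Theorem 1.1]{Ch}. There
$\alpha=\min\{(2\gamma)^{-1},(64\delta)^{-1}\}$, the bound has an additional
absolute constant as a factor, and $10^{-7}$ stands in place of $1/36$.

Estimates of this kind go back to Grigor'yan \cite{Gr} on manifolds. His
method was carried over to graphs by Coulhon, Grigor'yan and Zucca
\cite{CGZ} in discrete time and by Folz \cite{Fo} in continuous time. Chen
removed Folz's assumption that $\nu$ is bounded below and weakened his
growth condition. The survey \cite{Ro} quotes Chen's theorem as the most
recent result of this type. Coulhon and Sikora \cite{CS} gave another route
from on-diagonal to Gaussian bounds, through the Phragm\'en--Lindel\"of
theorem. It starts from a Davies--Gaffney estimate that is Gaussian at all
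times, which fails on graphs.

The proofs in \cite{Fo,Ch} bound the $L^2$ mass of the heat kernel outside
a ball. They use a maximum principle with Gaussian weights, an iteration
over radii and times, a separate long range estimate to end the iteration,
and then a sum over annuli. We need none of these. We work only with the
$L^2$ norm weighted by $e^{a\,d_\nu(x_i,\cdot)}$. The Cauchy--Schwarz
inequality doubles $a$, and Davies' elementary bound on the growth of this
norm divides the time $s$ by four. The combined step leaves $a^2s$
unchanged, and we repeat it until $a\ge1$, where the required estimate is
immediate. This is Lemma \ref{l:key}, which we have not found in the
literature.

\begin{remark}\label{r:beta}\rm
Our $\beta$ is the one defined in Section 3 of \cite{Ch} and used in the
proof there. In the statements of Theorems 1.1 and 1.2 of the arXiv version
the fraction is printed upside down, as $\lceil\log\gamma/\log2\rceil$. For
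$\gamma\ge2$ we have $\beta=1$, so our bounds imply the printed ones. For
$1<\gamma<2$ the printed exponent cannot be correct; see Example
\ref{x:cube}.
\end{remark}

\begin{remark}\rm
The other ingredients are known, and we reprove them. Lemma \ref{l:davies}
is due to Davies \cite{Da}; see \cite{BHY} for a sharp form with adapted
metrics. Lemma \ref{l:regular} is the telescoping argument of
\cite[Lemma 3.2]{Ch}. Going back along a geometric sequence of times, and
the splitting at time $t/2$ in Section 4, come from \cite{Gr}. Ending the
iteration by means of a growth condition comes from \cite{Fo,Ch}. A single
interpolation between the on-diagonal bound and Davies' bound appears in a
remark after \cite[Theorem 1.1]{Fo}. Finally, alternating H\"older's
inequality with a reduction of time is the pattern of Coulhon's
extrapolation lemma \cite{Co}, where the parameter is a Lebesgue exponent.
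\end{remark}

The same induction gives the version on an interval,
\cite[Theorem 1.2]{Ch}.

\begin{thm}\label{t:interval}
Suppose that $f_1,f_2$ are $(A,\gamma)$-regular on $[T_1,T_2)$ and that
$f_i(t)\le Ae^{\delta t}$ on this interval for $i=1,2$. Then for every
$t\in(0,T_2)$ with $t\ge(8\alpha^{-2}T_1^2)\vee d_\nu(x_1,x_2)$,
$$
\PP_{x_1}(X_t=x_2)\le
\frac{e^2A^\beta(\nu_{x_2}/\nu_{x_1})^{1/2}}{\sqrt{f_1(\alpha t)f_2(\alpha t)}}
\exp\Big(-\frac{d_\nu(x_1,x_2)^2}{40\,t}\Big).
$$
\end{thm}

Section 2 introduces the weighted norm and Section 3 contains the
induction. Section 4 completes the proof of Theorem \ref{t:main}. Section 5,
which is not needed for that proof, treats Theorem \ref{t:interval} and the
example mentioned in Remark \ref{r:beta}.

\section{Integral maximum principle}
Let $B\subset\VV$ be finite, let $\tau_B$ be the exit time of $X$ from $B$,
and put
$$
p^B_t(x,y)=\nu_y^{-1}\,\PP_x(X_t=y,\ \tau_B>t).
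$$
This is the heat kernel of a finite reversible chain with killing. It is
symmetric, has the semigroup property with respect to $\nu$, solves the heat
equation in $B$ and vanishes outside $B$. All sums below therefore have
finitely many non-zero terms.

Fix $o\in B$ and write $\rho=d_\nu(o,\cdot)$. For $a,t\ge0$ define
$$
u_t(z)=\nu_o^{1/2}p^B_{t/2}(o,z),\qquad
E(a,t)=\sum_z u_t(z)^2e^{2a\rho(z)}\nu_z .
$$
Then
\begin{equation}\label{e:ends}
E(a,0)=1,\qquad E(0,t)=\nu_o\,p_t^B(o,o)\le\PP_o(X_t=o),
\end{equation}
and H\"older's inequality gives
\begin{equation}\label{e:holder}
E(a,t)\le E(0,t)^{1-a/b}E(b,t)^{a/b},\qquad 0<a<b.
\end{equation}

\begin{lemma}\label{l:davies}
If $0\le a\le2$ and $0\le s\le t$, then $E(a,t)\le e^{a^2(t-s)}E(a,s)$. In
particular, $E(a,t)\le e^{a^2t}$.
\end{lemma}
\pf Put $v=e^{a\rho}u_t$ and $c_{xy}=\cosh\big(a\rho(x)-a\rho(y)\big)$.
Since $\cosh r-1\le r^2$ for $|r|\le2$, and $a\,d_\nu(x,y)\le2$ on edges, we
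have $c_{xy}-1\le a^2d_\nu(x,y)^2$ for $x\sim y$. Now
$\partial_tu_t=\frac12\LL u_t$ on $B$ and $u_t=0$ off $B$. Using the
symmetry of $\mu$, then $2v(x)v(y)\le v(x)^2+v(y)^2$, and then
(\ref{e:adapted}), we get
\begin{align*}
\partial_tE(a,t)
&=\sum_{x,y}\Big(e^{a\rho(x)-a\rho(y)}v(x)v(y)-v(x)^2\Big)\mu_{xy}\\
&=\sum_{x,y}\big(c_{xy}v(x)v(y)-v(x)^2\big)\mu_{xy}\\
&\le\sum_xv(x)^2\sum_y(c_{xy}-1)\mu_{xy}\ \le\ a^2E(a,t).
\end{align*}
Integrate over $[s,t]$. \qed

\section{Regular functions and integral estimates}
In this section $f$ is a positive non-decreasing function such that
$\PP_o(X_s=o)\le1/f(s)$ for all $s>0$. By (\ref{e:ends}), also
$E(0,s)\le1/f(s)$. Our aim is to extend this bound to $a>0$.

\begin{prop}\label{p:weighted}
If $f$ is $(A,\gamma)$-regular and $f(s)\le Ae^{\delta s}$ for all $s>0$,
then
$$
E(a,t)\le\frac{A^\beta e^{9a^2t}}{f(\alpha t)},\qquad 0\le a\le\tfrac23,\quad t>0.
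$$
\end{prop}

Fix $t>0$ and set
\begin{equation}\label{e:gK}
g(s)=f(\alpha s),\qquad K=\Big(\frac{A^\beta f(t)}{f(\alpha t)}\Big)^2\ge A .
\end{equation}
Regularity is used only to show that $g$ is doubling up to time $t$.

\begin{lemma}\label{l:regular}
If $f$ is $(A,\gamma)$-regular on $[T_1,T_2)$ and $t<T_2$, then
$g(s)\le Kg(s/4)$ for every $s\in(0,t]$ with $s\ge4T_1/\alpha$.
\end{lemma}
\pf By (\ref{e:constants}), $2\le\gamma^\beta<2\gamma\le1/\alpha$. For
$r>0$ with $T_1\le r<\alpha t$, monotonicity and (\ref{e:regular}) give
$$
\frac{f(2r)}{f(r)}
\le\prod_{j=0}^{\beta-1}\frac{f(\gamma^{j+1}r)}{f(\gamma^jr)}
\le A^\beta\prod_{j=0}^{\beta-1}\frac{f(\gamma^{j+1}\alpha t)}{f(\gamma^j\alpha t)}
=A^\beta\frac{f(\gamma^\beta\alpha t)}{f(\alpha t)}\le K^{1/2}.
$$
Multiply the cases $r=\alpha s/4$ and $r=\alpha s/2$. \qed

\begin{lemma}\label{l:key}
Under the hypotheses of Proposition \ref{p:weighted}, for each $a\in(0,2]$,
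\begin{equation}\label{e:key}
g(s)E(a,s)\le Ke^{3a^2s}\qquad\text{for all }s\in(0,t].
\end{equation}
\end{lemma}
\pf Since $\alpha\delta\le1$, we have $g(s)\le Ke^s$. For $a\in[1,2]$,
Lemma \ref{l:davies} therefore gives
$g(s)E(a,s)\le Ke^{s+a^2s}\le Ke^{3a^2s}$.

Now let $a\le1$ and assume that (\ref{e:key}) holds for $2a$. We use in turn
(\ref{e:holder}) with $b=2a$, the bound $g(s)E(0,s)\le1$, Lemmas
\ref{l:regular} and \ref{l:davies}, and the assumption at time $s/4$:
\begin{equation}\label{e:step}
\begin{split}
\big(g(s)E(a,s)\big)^2
&\le g(s)E(0,s)\cdot g(s)E(2a,s)\ \le\ g(s)E(2a,s)\\
&\le Ke^{3a^2s}\,g(s/4)E(2a,s/4)\ \le\ K^2e^{6a^2s}.
\end{split}
\end{equation}
So (\ref{e:key}) holds for $a$. By induction on $k\ge0$ it holds for all
$a\in[2^{-k},2]$. \qed

\noindent{\bf Proof of Proposition \ref{p:weighted}.} The case $a=0$ is
clear. For $a>0$, apply (\ref{e:holder}) with $b=3a$ and then Lemma
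\ref{l:key} at $s=t$:
\begin{equation}\label{e:cube}
E(a,t)^3\le E(0,t)^2E(3a,t)
\le\frac1{f(t)^2}\cdot\frac{Ke^{27a^2t}}{f(\alpha t)}
=\frac{A^{2\beta}e^{27a^2t}}{f(\alpha t)^3}.
\end{equation}
Take cube roots and use $A\ge1$. \qed

\section{Proof of Theorem \ref{t:main}}
Write $R=d_\nu(x_1,x_2)$ and take a finite set $B$ containing $x_1$ and
$x_2$. Let $u^i,\rho_i,E_i$ be the objects of Section 2 for $o=x_i$. We have
$\rho_1+\rho_2\ge R$, so the semigroup property and the Cauchy--Schwarz
inequality give, for $a\ge0$,
\begin{equation}\label{e:split}
\begin{split}
\Big(\frac{\nu_{x_1}}{\nu_{x_2}}\Big)^{1/2}\PP_{x_1}(X_t=x_2,\ \tau_B>t)
&=\sum_zu^1_t(z)u^2_t(z)\nu_z\\
&\le e^{-aR}\sqrt{E_1(a,t)E_2(a,t)} .
\end{split}
\end{equation}
Choose $a=R/(18t)$, which is at most $1/18$ because $t\ge R$. By
Proposition \ref{p:weighted}, the right side of (\ref{e:split}) is at most
$$
\frac{A^\beta e^{9a^2t-aR}}{\sqrt{f_1(\alpha t)f_2(\alpha t)}}
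=\frac{A^\beta e^{-R^2/(36t)}}{\sqrt{f_1(\alpha t)f_2(\alpha t)}} .
$$
This bound does not depend on $B$. On the event $\{X_t=x_2\}$ the walk
visits finitely many vertices up to time $t$, so letting $B\uparrow\VV$
proves the theorem. \qed

\section{Regularity on an interval}
When the hypotheses hold only on $[T_1,T_2)$, the early times cost one
explicit factor. Put
$$
S=\frac{4T_1}{\alpha},\qquad
H=\sup\Big\{\log^+\frac{f_i(r)}{A}:\ i=1,2,\ \ 0<r<(4T_1)\wedge T_2\Big\},
$$
with $H=0$ if $T_1=0$. Under the hypotheses of Theorem \ref{t:interval},
$f_i(r)\le f_i(r\vee T_1)\le Ae^{4\delta T_1}$ for these $r$, and hence
$H\le S$.

\begin{thm}\label{t:general}
Let $f_1,f_2$ be as in Theorem \ref{t:interval}. Then for every
$t\in(0,T_2)$ with $t\ge d_\nu(x_1,x_2)$,
$$
\PP_{x_1}(X_t=x_2)\le
\frac{A^\beta(\nu_{x_2}/\nu_{x_1})^{1/2}}{\sqrt{f_1(\alpha t)f_2(\alpha t)}}
\exp\Big(\frac{HS}{t}-\frac{d_\nu(x_1,x_2)^2}{40\,t}\Big).
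$$
\end{thm}
\pf Take $o=x_i$ and $f=f_i$, define $g,K$ by (\ref{e:gK}), and let
$D=\sqrt{HS}$. In place of (\ref{e:key}) we claim that, for each
$a\in(0,2]$,
\begin{equation}\label{e:key2}
g(s)E(a,s)\le Ke^{3a^2s+2aD}\qquad\text{for all }s\in(0,t].
\end{equation}

Suppose first that $s<S$, so that $g(s)\le Ke^H$. Put $b=\sqrt{H/S}\le1$;
then $H=bD=b^2S$. If $a\ge b$, Lemma \ref{l:davies} gives
$g(s)E(a,s)\le Ke^{bD+a^2s}$, which implies (\ref{e:key2}). If $a<b$, then
(\ref{e:holder}), the bound $g(s)E(0,s)\le1$ and Lemma \ref{l:davies} give
$$
g(s)E(a,s)\le\big(g(s)E(b,s)\big)^{a/b}
\le\big(Ke^{H+b^2S}\big)^{a/b}\le Ke^{2aD}.
$$

For $S\le s\le t$ we have $\alpha s\in[T_1,T_2)$, so $g(s)\le Ke^s$, and
Lemma \ref{l:regular} applies. Thus the induction of Lemma \ref{l:key} goes
through. The case $a\in[1,2]$ is unchanged. If (\ref{e:key2}) holds for
$2a$, then (\ref{e:step}) holds with last member $K^2e^{6a^2s+4aD}$, which
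gives (\ref{e:key2}) for $a$. This proves the claim.

Using (\ref{e:key2}) in (\ref{e:cube}), and then $2aD\le a^2t+HS/t$, we
obtain
$$
E(a,t)\le\frac{A^\beta e^{9a^2t+2aD}}{f(\alpha t)}
\le\frac{A^\beta e^{10a^2t+HS/t}}{f(\alpha t)},\qquad 0\le a\le\tfrac23 .
$$
Insert this in (\ref{e:split}) with $a=R/(20t)$ and let $B\uparrow\VV$. \qed

\noindent{\bf Proof of Theorem \ref{t:interval}.} Apply Theorem
\ref{t:general}, noting that $HS\le S^2=16\alpha^{-2}T_1^2\le2t$. \qed

\begin{remark}\rm
Theorem \ref{t:general} also contains Theorems 5.1 and 5.2 of \cite{Ch},
where the growth condition on $[T_1,T_2)$ is one of the two below. In both
cases we may enlarge $A$, by a factor depending only on the growth
parameters, so that $\delta=1$, $\alpha=(2\gamma)^{-1}$ and $S=8\gamma T_1$
are admissible.
\begin{itemize}
\item[(1)] If $f_i(r)\le Ae^{\kappa r^\varepsilon}$ with $\kappa\ge0$ and
$0\le\varepsilon<1$, then $H\le4\kappa T_1^\varepsilon$. So
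$HS/t\le\gamma/16$ for $t\ge2^9\kappa T_1^{1+\varepsilon}$.
\item[(2)] If $f_i(r)\le Ar^\varepsilon$ with $\varepsilon\ge0$, enlarge $A$
by a factor of at least $4^\varepsilon$. Then
$H\le\varepsilon\log(T_1\vee1)$, so $HS/t\le\gamma/128$ for
$t\ge2^{10}\varepsilon T_1\log(T_1\vee1)$.
\end{itemize}
\end{remark}

We close by justifying the last sentence of Remark \ref{r:beta}.

\begin{example}\label{x:cube}
There are no absolute constants $C_1,\theta>0$ for which the hypotheses of
Theorem \ref{t:main}, with $A=2$, $\delta=1$ and arbitrary $\gamma\in(1,2)$,
imply
$$
\PP_{x_1}(X_t=x_2)\le
\frac{C_1A\,(\nu_{x_2}/\nu_{x_1})^{1/2}}{\sqrt{f_1(t/64)f_2(t/64)}}\,
e^{-\theta d_\nu(x_1,x_2)^2/t}\qquad\text{for }t\ge d_\nu(x_1,x_2).
$$
\end{example}
\pf Take the hypercube $\{0,1\}^n$, $n\ge2$, with unit edge weights,
$\nu\equiv n$ and the graph distance. Let $x_1,x_2$ be opposite corners. The
coordinates flip independently at rate $1/n$, so
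$$
\PP_{x_i}(X_t=x_i)=\Big(\frac{1+e^{-2t/n}}2\Big)^n,\qquad
\PP_{x_1}(X_t=x_2)=\Big(\frac{1-e^{-2t/n}}2\Big)^n.
$$
Let $f_1=f_2=f$ be the reciprocal of the first expression. Then $f(0)=1$ and
$$
0\le(\log f)'(t)=\frac2{1+e^{2t/n}}\le\min\Big\{1,\frac nt\Big\}.
$$
Hence $f(t)\le e^t$ and $1\le f(\gamma t)/f(t)\le\gamma^n$, so $f$ is
$(2,\gamma)$-regular for $\gamma=2^{1/n}$. At $t=32n\log n$ the proposed
inequality reads
$$
(1-n^{-64})^n\le2C_1\Big(1+\frac1n\Big)^n
\exp\Big(-\frac{\theta n}{32\log n}\Big).
$$
As $n\to\infty$ the left side tends to $1$ and the right side to $0$. \qed

\end{document}
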